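\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{A critical exponent for the uniqueness of steady states of a $p$-Laplacian evolution equation with a nonlinear gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Dirichlet problem for
$$u_t=\Delta_p u+|\nabla u|^q+f(x),\qquad p>2,\quad q\ge p-1,$$
in a bounded domain of $\R^N$, $N\ge2$, has at most one steady state. This is so for every continuous $f$ if and only if $q=p$ or $q\ge N(p-1)$. For all other $q$ there are arbitrarily small sources $f$ with a continuum of $C^1$ steady states vanishing on the boundary. For $f\in C^{0,\kappa}$, $0\le\kappa\le1$, the critical exponent is $(p-1)(N+\kappa)/(1+\kappa)$. From this exponent on, we prove the weak comparison principle for general gradient terms, with no convexity, no sign condition on $f$ and no zero order term.
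\end{abstract}

\section{Introduction and main results}
This paper deals with the steady states of the degenerate diffusive Hamilton-Jacobi equation
\begin{equation}\label{par}
\left\{\begin{array}{ll}
u_t-\Delta_pu=|\nabla u|^q+f(x),& x\in\Omega,\ t>0,\\
u(t,x)=g(x),& x\in\partial\Omega,\ t>0,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain, $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$ and $p>2$. A steady state is a weak solution $W\in C(\overline\Omega)\cap W^{1,\infty}_{loc}(\Omega)$ of
\begin{equation}\label{stat}
-\Delta_pW=|\nabla W|^q+f(x)
\end{equation}
with $W=g$ on $\partial\Omega$. Its gradient may be unbounded near the boundary. Whether there can be more than one steady state is a basic question for the large time behavior of \eqref{par}, and the answer depends on $q$.

If $0<q<p-1$, uniqueness fails already for $f=g=0$. In an interval or a ball there is a one-parameter family of steady states, and the limit of $u(t)$ depends on the initial data \cite{St,BLS}.

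If $q\ge p-1$ and $N=1$, the function $|W'|^{p-2}W'$ solves a first order equation with a locally Lipschitz nonlinearity, and uniqueness follows. For $q>p>2$ and $f=0$, Attouchi \cite{At} combined this uniqueness with a Lyapunov functional. She proved that, when a regular steady state exists, every solution either undergoes gradient blow-up in finite time or converges to that state in $C^1$. The case $p=2$ is due to Arrieta, Rodr\'iguez-Bernal and Souplet \cite{ARS}. The higher dimensional problem is raised in \cite{At}. Attouchi and Barles \cite{AB} studied it for continuous $f$, and pointed to the lack of a comparison result for the stationary equation as one of the obstacles.

Comparison for locally Lipschitz solutions of \eqref{stat} is classical when $1<p\le2$ and $q\ge1$. When $p>2$ and $N\ge2$, it is known under additional assumptions: an absorbing zero order term, a sign condition on $f$, the absence of common critical points, or the replacement of $\Delta_p$ by a nondegenerate operator. See Pucci and Serrin \cite[Chapter 3]{PS},Alvino, Betta and Mercaldo \cite{ABM} and, closest to our setting, Leonori, Porretta and Riey \cite{LPR}. The case $q=p$ is covered by the argument of D\'iaz and Sa\'a \cite{DSa} after an exponential change of unknown. For a general sign-changing $f$, we know of no earlier proof or disproof of uniqueness for any other $q\ge p-1$.

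We settle this question. The answer involves the dimension and the smoothness of $f$. For $\kappa\ge0$ put
$$q_\kappa=(p-1)\,\frac{N+\kappa}{1+\kappa},\qquad\text{so that}\qquad q_0=N(p-1),\quad q_1=\frac{N+1}{2}(p-1).$$
Throughout the paper $N\ge2$ and $p>2$, and $C^{0,0}$ denotes the space of continuous functions.

\begin{theor}\label{main}
Let $q\ge p-1$ and $0\le\kappa\le1$.
\begin{enumerate}[(i)]
\item If $q\ge q_\kappa$ or $q=p$, then \eqref{par} has at most one steady state for every $f\in C^{0,\kappa}(\overline\Omega)$ and $g\in C(\partial\Omega)$.
\item If $q<q_\kappa$ and $q\ne p$, there is $f\in C^{0,\kappa}(\overline\Omega)$, compactly supported in $\Omega$ and of arbitrarily small norm, such that \eqref{par} with $g=0$ has infinitely many steady states in $C^1(\overline\Omega)$. Their values at some point of $\Omega$ fill an interval.
\end{enumerate}
\end{theor}

For $q\ge q_\kappa$, assertion (i) is a special case of the following comparison principle. By assertion (ii), its exponent cannot be lowered.

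\begin{theor}\label{comp}
Let $\Omega$ be any bounded open set and $0\le\kappa\le1$. Let $H(x,\xi)$ be a Carath\'eodory function with $H(\cdot,0)\in C^{0,\kappa}(\overline\Omega)$, or merely $H(\cdot,0)\in L^\infty(\Omega)$ if $\kappa=0$. Assume that for each $R>0$
\begin{equation}\label{hypH}
|H(x,\xi)-H(x,\xi')|\le C_R(|\xi|+|\xi'|)^{q_\kappa-1}|\xi-\xi'|,\qquad |\xi|,|\xi'|\le R.
\end{equation}
Let $u,v\in C(\overline\Omega)\cap W^{1,\infty}_{loc}(\Omega)$ satisfy $-\Delta_pu\le H(x,\nabla u)$ and $-\Delta_pv\ge H(x,\nabla v)$ in the weak sense. If $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.
\end{theor}

The same exponent governs the periodic ergodic problem, in which the ergodic constant may be absorbed into $f$.

\begin{cor}\label{torus}
Let $q\ge p-1$ and $0\le\kappa\le1$. Lipschitz solutions of \eqref{stat} on the torus $\mathbb T^N$ are unique up to constants for every $f\in C^{0,\kappa}(\mathbb T^N)$ if and only if $q\ge q_\kappa$ or $q=p$.
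\end{cor}

Let us explain where $q_\kappa$ comes from. If $u$ and $v$ are nearby solutions, the field $X=|\nabla u|^{p-2}\nabla u-|\nabla v|^{p-2}\nabla v$ satisfies approximately
\begin{equation}\label{defB}
\dv X=-B(\nabla v)\cdot X,\qquad B(\xi)=\tfrac{q}{p-1}|\xi|^{q-p}\xi .
\end{equation}
Along a field line, the flux is multiplied by $\exp(-\int B\cdot dx)$. So $u-v$ can have an interior maximum only if this integral diverges. Since $p>2$, regions where $v$ is constant act as insulators for small perturbations. They can force the flux through a channel of width $\ell$ and length $\ell^{1-N}$. Inside the channel we give $v$ an asymmetric sawtooth profile. Then $B(\nabla v)$ has a nonzero mean, unless $q=p$, when it is a gradient. The condition $f\in C^{0,\kappa}$ allows $|\nabla v|^{p-1}\approx\ell^{1+\kappa}$. With these sizes, the integral is unbounded as $\ell\to0$ exactly when $q<q_\kappa$.

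Theorem \ref{comp} says that no configuration does better. The difficulty is that nothing is known about the shape of the critical set of a solution. We avoid it by cutting the \emph{range} of $u-v$ into intervals, with one partition for each size of $|\nabla u|$. On each interval we run a De Giorgi iteration in the two variables $u-v$ and $|\nabla u|$. This gives a weighted $L^1$ gradient estimate (Proposition \ref{weighted}), valid also at the endpoint $q=q_\kappa$.

\begin{rem}
\begin{enumerate}[(a)]
\item We always have $p<N(p-1)$, so nonuniqueness occurs in part of the range $q>p$ of \cite{At,AB}. For the sources in (ii), no steady state attracts all global solutions, unlike in \cite{At}. For $N=1$ the formula for $q_\kappa$ returns the known threshold $p-1$.
\item The source in (ii) is smooth away from one point. The proof of (ii) works for every $\kappa\ge0$. In particular, it gives $f\in C^k$ whenever $p-1\le q<q_k$ and $q\ne p$.
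\item We do not know whether (i) extends to $\kappa>1$. We do not treat solutions that lose their boundary values.
\end{enumerate}
\end{rem}

Several ingredients come from earlier work. Estimating $\nabla w$ in $L^1$ from the energy of the truncations of $w$ is the method of Boccardo and Gallou\"et \cite{BG}. The second order estimate in Lemma \ref{slab} is a localized form of those of Damascelli and Sciunzi \cite{DS} and Cianchi and Maz'ya \cite{CM}. In \cite{DS}, such estimates yield Sobolev inequalities with weight $|\nabla u|^{p-2}$ when the source is positive. The sawtooth channel is an analogue of the ratchet effect for state-dependent diffusions \cite{Bu}.

Section 2 recalls two standard tools and proves the weighted estimate. Section 3 constructs the channel. The main results are proved in Section 4.

\section{Preliminary estimates}
\subsection{Regularity and existence}
In this section $D$ is a smooth bounded domain or the torus. In the second case, conditions on $\partial D$ are void. We write $a(\xi)=|\xi|^{p-2}\xi$ and recall that
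\begin{equation}\label{mono}
\begin{aligned}
(a(\xi)-a(\xi'))\cdot(\xi-\xi')&\ge c\,(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\
|a(\xi)-a(\xi')|&\le C\,(|\xi|+|\xi'|)^{p-2}|\xi-\xi'| .
\end{aligned}
\end{equation}
The next statement is the $C^{1,\alpha}$ estimate of \cite{To,Li}, applied to $u/M$.

\begin{prop}\label{reg}
Let $u\in W^{1,p}(D)$ satisfy $|\Delta_pu|\le|\nabla u|^{p-1}+M^{p-1}$ and $|u|\le M$ in $D$, and $u=g$ on $\partial D$ with $\|g\|_{C^2}\le M$. Then $\|u\|_{C^{1,\alpha}(\overline D)}\le CM$, where $\alpha\in(0,1)$ and $C$ depend only on $N,p,D$.
\end{prop}

We also use the method of sub- and supersolutions \cite{DH} in the following form. A proof is given in the appendix.

\begin{prop}\label{exist}
Let $H$ be a bounded Carath\'eodory function. Let $\underline u\le\overline u$ be a Lipschitz subsolution and a Lipschitz supersolution of $-\Delta_pu=H(x,\nabla u)$ in $D$. Let $g$ be smooth, with $\underline u\le g\le\overline u$ on $\partial D$. Then there is a solution $u\in C^1(\overline D)$ with $\underline u\le u\le\overline u$ and $u=g$ on $\partial D$.
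\end{prop}

\subsection{A weighted gradient estimate}
Fix $\kappa\in[0,1]$ and a bounded $f\in C^{0,\kappa}(\R^N)$. If $\kappa=0$, $f\in L^\infty$ is enough. Let $u\in C^1(\overline D)$, put $V=a(\nabla u)$ and $G=|V|$, and assume that
\begin{equation}\label{divV}
|\dv V+f|\le C_0\,G\quad\text{in }D.
\end{equation}

\begin{prop}\label{weighted}
There is a function $\omega$, with $\omega(r)\to0$ as $r\to0$, which has the following property. Let $w\in C^1(\overline D)$ and $k_0<k_1$, with $w<k_0$ on $\partial D$. Assume that
\begin{equation}\label{trunc}
\int_{\{k<w<k'\}}|\nabla u|^{p-2}|\nabla w|^2\,dx\le J\,(k'-k)\qquad\text{for }k_0\le k<k'\le k_1 .
\end{equation}
Then the set $E=\{k_0<w<k_1\}$ satisfies
$$\int_E|\nabla u|^{q_\kappa-1}|\nabla w|\,dx\le\omega(|E|)\,J.$$
The function $\omega$ depends on $u$ and the data, but not on $w,k_0,k_1,J$.
\end{prop}

We may assume $J>0$. Put
$$\beta=\frac{p}{2(p-1)}\in(0,1),\qquad\text{so that}\qquad|\nabla u|^{p-2}=G^{2-2\beta}.$$
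On the open set $\{G>0\}$ the equation is locally uniformly elliptic with bounded right-hand side, so $u\in W^{2,2}_{loc}$ there. On this set we define the matrix $M=(\partial_jV_i)$ and the measure
$$d\nu=G^{-\beta}|M|^2\,dx .$$
Take an orthonormal basis with first vector $e=V/G$. Then $M_{ij}=\theta_iu_{ij}$, where $\theta_1=(p-1)|\nabla u|^{p-2}$ and $\theta_i=|\nabla u|^{p-2}$ for $i\ge2$. Hence $M_{ij}M_{ji}\ge M_{ij}^2/(p-1)$, and
\begin{equation}\label{matrix}
0\le e\cdot M^2e\le\tr M^2,\qquad |M|^2\le(p-1)\tr M^2 .
\end{equation}

Fix $\lambda_0>\max G$. In the next lemma, $c_K$ and $C_K$ may depend on $K,N,p,D,f,C_0,\lambda_0$. It is essential that $C_1$ does not depend on $K$.

\begin{lem}\label{slab}
There is $C_1=C_1(N,p)$, and for each $K\ge2$ there are $c_K\in(0,1)$ and $C_K$, such that the following holds. Let $0<\lambda\le\lambda_0$ and $\ell=\lambda^{1/(1+\kappa)}$. Let $I\subset(k_0,k_1)$ be an open interval with
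\begin{equation}\label{small}
\big|\{w\in I,\ \lambda/2<G\le2K\lambda\}\big|\le c_K\ell^N .
\end{equation}
Put $z=\dist(w,\R\setminus I)$ and, for $t>0$,
$$Z=\{\lambda<G\le K\lambda,\ z>2t\},\qquad U=\{K\lambda<G\le2K\lambda,\ z>t\}.$$
Then
\begin{align}
\nu(Z)&\le C_1\,\nu(U)+C_K\,\lambda^\beta J/t,\label{nuZ}\\
\frac{|Z|}{\ell^N}&\le C_K\left(\frac{\nu(U)+\lambda^\beta J/t}{\lambda^{2-\beta}\ell^{N-2}}\right)^{1+2/N}.\label{volZ}
\end{align}
\end{lem}

\begin{proof}
\emph{Step 1: cut-off functions.} For $1\le\rho\le2$ let
$$A_\rho=\{\rho\lambda/2<G\le(3-\rho)K\lambda,\ z>\rho t\}.$$
These sets decrease with $\rho$, and $A_2=Z$. Fix $1\le\rho<\rho'\le2$ and put $d=\rho'-\rho$. We use three continuous functions with values in $[0,1]$, each affine on the indicated interval and constant on both sides of it:
\begin{itemize}
\item $\zeta_0$ goes from $0$ to $1$ on $[\rho\lambda/2,\rho'\lambda/2]$;
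\item $\zeta_1$ goes from $1$ to $0$ on $[(3-\rho')K\lambda,(3-\rho)K\lambda]$;
\item $\zeta_2$ goes from $0$ to $1$ on $[\rho t,\rho't]$.
\end{itemize}
Set $\zeta=\zeta_0(G)$ and $\phi=\zeta_1(G)\zeta_2(z)$. Then $\zeta\phi=1$ on $A_{\rho'}$ and $\zeta\phi=0$ outside $A_\rho$, and $\zeta\phi$ has compact support in $D\cap\{G>0\}$.

We have $|\nabla G|\le|M|$. The condition $\rho t<z<\rho't$ confines $w$ to at most two intervals, of total length at most $2dt$. So \eqref{trunc} gives
\begin{equation}\label{gradphi}
\int G^{2-\beta}\zeta^2|\nabla\phi|^2\le d^{-2}y,\qquad y:=8\nu(U)+C_K\lambda^\beta J/t .
\end{equation}

\emph{Step 2: a second order estimate.} Let $f_\ell$ be the mollification of $f$ at scale $\ell$. Since $\ell^\kappa=\lambda/\ell$, it follows from \eqref{divV} that on $\{G\le2K\lambda\}$
\begin{equation}\label{fl}
|\dv V+f_\ell|\le C_K\lambda/\ell,\qquad|\nabla f_\ell|\le C\lambda/\ell^2 .
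\end{equation}
Let $\chi(G)=G^{-\beta}\zeta_0(G)^2$ and $Y=\chi(G)\phi^2V$. This field belongs to $H^1$ and has compact support in $D\cap\{G>0\}$. The identity $\int\partial_jV_i\,\partial_iY_j=\int\dv V\dv Y$ reads
$$\int\phi^2\big(\chi\tr M^2+G\chi'\,e\cdot M^2e\big)+2\int\chi\phi\,\nabla\phi\cdot MV
=\int(\dv V+f_\ell)\dv Y+\int\nabla f_\ell\cdot Y .$$
As $\zeta_0$ is nondecreasing, $G\chi'\ge-\beta\chi$. By \eqref{matrix}, the first integral is therefore at least $\frac{1-\beta}{p-1}\int\zeta^2\phi^2d\nu$. Moreover
$$|\dv Y|\le CG^{-\beta}\big(d^{-1}\zeta\phi^2|M|+G\zeta^2\phi|\nabla\phi|\big).$$
Young's inequality, \eqref{gradphi} and \eqref{fl} now yield
\begin{equation}\label{cacc}
\nu(A_{\rho'})\le\int\zeta^2\phi^2\,d\nu\le C(N,p)\,d^{-2}\big(y+b\,|A_\rho|\big),\qquad b:=C_K\lambda^{2-\beta}\ell^{-2}.
\end{equation}
The numbers $y$ and $b$ are fixed from now on.

\emph{Step 3: iteration.} We apply the Faber-Krahn inequality $\int\varphi^2\le C|\{\varphi\ne0\}|^{2/N}\int|\nabla\varphi|^2$ to $\varphi=\zeta^2\phi$. On the torus this is legitimate once $c_K$ is so small that $|A_1|\le1/2$. We have
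$$|\nabla\varphi|^2\le C(d\lambda)^{-2}\zeta^2\phi^2|M|^2+2\zeta^2|\nabla\phi|^2 .$$
Thus \eqref{gradphi} and \eqref{cacc} give
\begin{equation}\label{DG}
|A_{\rho'}|\le C_Kd^{-4}\big(|A_\rho|/\ell^N\big)^{2/N}\big(y/b+|A_\rho|\big).
\end{equation}

Suppose that $|A_{3/2}|>y/b$. Put $\rho_i=3/2-2^{-i-1}$ and $x_i=|A_{\rho_i}|/\ell^N$. Then $x_{i+1}\le C_K16^ix_i^{1+2/N}$ and $x_0\le c_K$. If $c_K$ is small, this forces $x_i\to0$, a contradiction. Hence $|A_{3/2}|\le y/b$. Taking $\rho=3/2$ and $\rho'=2$ in \eqref{cacc} and \eqref{DG}, we obtain \eqref{nuZ} and \eqref{volZ}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weighted}]
Since $\beta<1\le N/(1+\kappa)$, we can fix $K\ge2$ with
\begin{equation}\label{choiceK}
2C_1K^{\beta-N/(1+\kappa)}\le1/2 .
\end{equation}
Constants may now depend on $K$. Let $\lambda_j=\lambda_0K^{-j}$ and $\ell_j=\lambda_j^{1/(1+\kappa)}$, and put
$$S_j=\{\lambda_j<G\le K\lambda_j\},\qquad S_j^*=\{\lambda_j/2<G\le2K\lambda_j\}.$$
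Then $S_0$ is empty, the sets $S_j$ with $j\ge1$ partition $\{G>0\}$, and $\sum_j|S_j^*|\le3|D|$.

\emph{Step 1: partitions of the range of $w$.} We construct finite sets $\{k_0,k_1\}=P_0\subset P_1\subset\cdots$ in $[k_0,k_1]$ such that every component $I$ of $(k_0,k_1)\setminus P_j$ satisfies \eqref{small} with $\lambda=\lambda_j$. At step $j$ it suffices to add at most $|S_j^*|/(c_K\ell_j^N)$ quantiles of the distribution of $w$ on $S_j^*$. The number of components is then at most
$$n_j=1+\sum_{i=1}^j\frac{|S_i^*|}{c_K\ell_i^N}.$$
Put
$$e_j=\sum_{i=1}^j2^{i-j}\ell_i^Nn_i,\qquad m_j=\ell_j^{-N}e_j\ge n_j .$$
Since $\ell_j$ decreases geometrically, $\sum_j\ell_j^Nn_j<\infty$, and hence $\sum_je_j<\infty$. The numbers $e_j$ do not depend on $w,k_0,k_1,J$.

\emph{Step 2: recursion on the size of the gradient.} Let $z_j=\dist(w,P_j)$ on $E$ and $z_j=0$ elsewhere. Put
$$h_j=\sup_{t>0}\,t\,\nu\big(S_j\cap\{z_j>t\}\big).$$
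Then $h_0=0$ and $z_j\le z_{j-1}$. At level $j$, the sets $U$ of Lemma \ref{slab} associated with the various components $I$ are disjoint and lie in $S_{j-1}\cap\{z_{j-1}>t\}$. Summing \eqref{nuZ} over $I$, we get
$$h_j\le2C_1h_{j-1}+CJ\lambda_j^\beta n_j .$$
By \eqref{choiceK} and induction, $h_j\le CJ\lambda_j^\beta m_j$. Since $e_{j-1}\le2e_j$, we also have $h_{j-1}\le CJ\lambda_j^\beta m_j$.

Let $y_I(t)$ be the quotient in parentheses in \eqref{volZ}, at level $j$. It follows that
\begin{equation}\label{sumy}
\sum_Iy_I(t)\le C\,m_j\,\frac{t_j}{t},\qquad t_j:=\frac{J}{\lambda_j^{2-2\beta}\ell_j^{N-2}} .
\end{equation}

\emph{Step 3: summation.} Fix $j\ge1$ and let $\eps_j=\min(1,|E|\ell_j^{-N})$. Split $S_j\cap\{w\in I\}$ into the set $F_{I,0}$ where $z_j\le2t_j$ and the sets $F_{I,i}$, $i\ge1$, where $2^it_j<z_j\le2^{i+1}t_j$. By \eqref{trunc} and the Cauchy-Schwarz inequality,
\begin{equation}\label{piece}
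\lambda_j^{2-2\beta}\int_{F_{I,i}}|\nabla w|\le CJ\ell_j\,2^{i/2}\big(|F_{I,i}|/\ell_j^N\big)^{1/2}.
\end{equation}
By \eqref{small}, we always have $|F_{I,i}|/\ell_j^N\le\eps_j$. For $i\ge1$ we interpolate this bound with \eqref{volZ} and find
$$\big(|F_{I,i}|/\ell_j^N\big)^{1/2}\le C\eps_j^\sigma\,y_I(2^{i-1}t_j)^s,\qquad\sigma=\frac1{2(N+2)},\quad s=\frac{N+1}{2N}.$$
H\"older's inequality and \eqref{sumy} give $\sum_Iy_I(2^{i-1}t_j)^s\le Cm_j2^{-is}$. As $s>1/2$, we can sum \eqref{piece} over $I$ and $i$. Since $\nabla w=0$ a.e. on $\{w\in P_j\}$, we obtain
$$\lambda_j^{2-2\beta}\int_{S_j\cap E}|\nabla w|\le CJ\ell_j\,\eps_j^\sigma m_j .$$
Finally, the definition of $q_\kappa$ shows that $|\nabla u|^{q_\kappa-1}\le C\ell_j^{N-1}\lambda_j^{2-2\beta}$ on $S_j$. The proposition follows with
$$\omega(r)=C\sum_{j\ge1}e_j\min(1,r\ell_j^{-N})^\sigma,$$
which tends to $0$ with $r$ by dominated convergence.
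\end{proof}

\section{Construction of a channel that damps the flux}
In this section $q\ge p-1$ and $q\ne p$. Let $\A=\{1<|x|<4\}$ and $Q_\mu v=\Delta_pv+\mu|\nabla v|^q$. For a vector field $X$, we write $X_{in}=-X\cdot x/|x|$ for its inward radial component.

\begin{prop}\label{ampli}
There is $b=b(N,p)>0$ with the following property. For all $m\ge1$ and $\Lambda>1$ there are $\mu_0,\sigma>0$ and constants $C_k$ such that, for each $\mu\in(0,\mu_0)$, one can find $v\in C^\infty(\overline\A)$ and $w\in C^1(\overline\A)$ satisfying:
\begin{enumerate}[(a)]
\item $\nabla v=4|x|^{m-1}x$ near $\partial\A$, and $|\nabla v|+|\nabla w|\le C_0$;
\item $Q_\mu v\in C^\infty(\overline\A)$, and $|D^kQ_\mu v|\le C_k\,\mu^{-(1+k)/(N-1)}$ for all $k\ge0$;
\item $Q_\mu(v+w)=Q_\mu v$ and $0\le w\le\mu^b$ in $\A$, with $w=0$ on $|x|=4$ and $w=\mu^b$ on $|x|=1$;
\item the field $X=a(\nabla v+\nabla w)-a(\nabla v)$ satisfies
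$$X_{in}\ge\Lambda\sigma\mu^{2+b}\quad\text{on }|x|=4,\qquad X_{in}\le\sigma\mu^{2+b}\quad\text{on }|x|=1.$$
\end{enumerate}
With the same $v$ and another $w$, the statement also holds with $v-w$ in (c) and $X=a(\nabla v)-a(\nabla v-\nabla w)$ in (d).
\end{prop}

The construction uses a large parameter $\Gamma$ and a small parameter $\delta<1/20$. We choose $\Gamma$ first, then $\delta$, then $\mu_0$. The width $\ell$ of the channel is defined by
$$\mu=\Gamma\ell^{N-1}.$$
In this section $c$ and $C$ depend only on $N,p,q,m$, unless a subscript indicates otherwise. The symbol $o(1)$ refers to $\mu\to0$ with $\Gamma$ and $\delta$ fixed.

To make $Q_\mu v$ smooth, we need $\nabla v$ to be flat at its zeros. Call a smooth scalar or vector function $F$ \emph{tame at scale} $\ell$ if
$$\ell^k|D^kF|\le C_{k,\tau}|F|^{1-\tau}\qquad\text{for all }k\ge0\text{ and }\tau\in(0,1).$$
The constants may depend on $\delta$ but not on $\ell$. We omit the scale when it is $1$. The model is $e^{-1/t}$ for $t>0$, extended by $0$. Products of tame functions are tame, and so are sums $\sum F_i$ for which $|\sum F_i|$ is comparable to $\sum|F_i|$. If $F$ is tame at scale $\ell$, the chain rule shows that $a(F)$ and $|F|^q$ are smooth, with $k$-th derivatives $O(\ell^{-k})$.

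\subsection{The function $v$}
\emph{The channel.} For small $\ell$ there is a smooth curve $\gamma$, with arc length $s\in[0,L]$ and $c\le L\ell^{N-1}\le C$, which has the following properties.
\begin{itemize}
\item It follows the $x_1$-axis from $x_1=4$ to $x_1=2.9$, then stays in $\{2.1\le|x|\le2.9\}$, and ends along the axis from $x_1=2.1$ to $x_1=1$.
\item Its curvature is at most $1/(4\ell)$, and its normal discs of radius $2\ell$ are disjoint.
\item It is straight except for $O(\ell^{1-N})$ arcs, each congruent to one of two fixed arcs dilated by $\ell$.
\end{itemize}
To obtain it, work in a small fixed cube centered at $(2.5,0,\dots,0)$. Take an odd number of segments parallel to the $x_1$-axis, placed at the nodes of a cubic grid of $\R^{N-1}$ with mesh $100\ell$ and a corner on the axis. Run through them in serpentine order, joining consecutive ones by U-turns, and return to the axis by two right-angle turns.

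We prolong $\gamma$ slightly at both ends. For $x$ near $\gamma$, let $s(x)$ be the parameter of the nearest point and let $\varrho(x)=\dist(x,\gamma)/\ell$. The channel is $\mathcal T=\{\varrho\le1\}$. In it we have $\nabla s\perp\nabla\varrho$ and $1/2\le|\nabla s|\le2$, with $|\nabla s|=1$ on the straight parts.

\medskip
\emph{The profiles.} Take a smooth $\eta$ with $\eta=1$ on $[0,1/8]$, $\eta'<0$ on $(1/8,1)$, $\eta=0$ on $[1,\infty)$ and $\eta(1-\delta)\ge1-\delta$, such that $\eta$ and $\eta'$ are tame. Fix $h>0$ with $2h\|\eta'\|_\infty\le\delta$.

Let $\psi_0$ be a continuous $h$-periodic sawtooth with slopes $A_+$ and $-A_-$. We take $(A_+,A_-)=(2,1)$ if $q>p$, and $(A_+,A_-)=(1,2)$ if $q<p$. Then
\begin{equation}\label{bias}
\frac1h\int_0^h|\psi_0'|^{q-p}\psi_0'=\frac23\big(A_+^{q-p}-A_-^{q-p}\big)>0 .
\end{equation}
This is the only place where $q\ne p$ is used.

Rounding off the corners, we get a smooth $h$-periodic $\psi$ with $h\le\psi\le2h$, $|\psi'|\le2$ and $\psi'$ tame. We require $\psi'=\psi_0'$ outside neighborhoods of the corners of total length $\delta'h$ per period, where
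\begin{equation}\label{round}
\delta'\le\delta,\qquad\delta'\Big(h\min_{[1/4,1/2]}|\eta'|\Big)^{2-p}\le1 .
\end{equation}

\emph{The two ends.} Choose $R_e\in[3,3+\ell]$ and $R_i\in[2-\ell,2]$ so that $\gamma$ crosses the spheres of these radii at parameters $s_e,s_i$ for which $s_e/\ell$ and $s_i/\ell$ are midpoints of descending sides of $\psi_0$. We call $\{|x|\ge R_e\}$ and $\{|x|\le R_i\}$ the outer and inner \emph{plates}.

Let $\chi$ be a radial function with values in $[0,1]$, tame at scale $\ell$. It vanishes for $R_i\le|x|\le R_e$ and equals $1$ at distance at least $h\ell/20$ from that shell. Let $P$ be the radial function with $\nabla P=4\chi|x|^{m-1}x$ that vanishes on the shell.

Let $\vartheta(s)$ be a standard cut-off function at scale $\ell$, equal to $1$ on $[s_e-\ell,s_i+\ell]$ and to $0$ outside $[s_e-2\ell,s_i+2\ell]$, with $|\vartheta'|\le2/\ell$. We set
$$v=P+\ell\,\vartheta(s)\,\eta(\varrho)\,\psi(s/\ell).$$
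Let $\Sigma$ be the union of the channel and the plates, taken in $\overline\A$. Then $\nabla v=0$ outside $\Sigma$.

\begin{lem}\label{geom}
For small $\mu$, the following properties hold.
\begin{enumerate}[(i)]
\item $|\nabla v|\le C$, and $\nabla v$ is tame at scale $\ell$.
\item If $w\in C^1(\overline\A)$ equals $0$ on $|x|=4$ and $\eps$ on $|x|=1$, then
$$\int_\A|\nabla v|^{p-2}|\nabla w|^2\ge c\,(\eps\mu/\Gamma)^2 .$$
\item There are a Lipschitz function $\Theta$ on $\overline\A$ and a set $\Sigma_0\subset\Sigma$ with $|\Sigma\setminus\Sigma_0|\le C\delta$ such that, with $B$ as in \eqref{defB},
\begin{gather*}
|\nabla v|\ge1/2\quad\text{and}\quad|\nabla\Theta-B(\nabla v)|\le C\delta\quad\text{a.e. on }\Sigma_0,\\
|\nabla\Theta|\le C\ \text{ a.e. on }\Sigma,\qquad|\nabla\Theta|\le C\ell^{-N}\ \text{ and }\ \tfrac12\le e^{\mu\Theta}\le e^{C\Gamma}\ \text{ a.e. on }\A .
\end{gather*}
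Moreover, $\Theta=0$ on $|x|=4$, and $\mu\Theta$ is a constant $\ge c\Gamma$ on $|x|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The bound is clear since $\psi|\eta'|\le\delta$. For tameness there are three cases.
\begin{itemize}
\item Where $\chi=1$, we have $|\nabla P|\ge4$, while the second term of $v$ has gradient at most $3+\delta$. So $|\nabla v|\ge1/2$.
\item In the part of $\mathcal T$ between the plates, $\nabla v=\eta\psi'\nabla s+\ell\eta'\psi\nabla\varrho$ is a sum of two orthogonal tame fields.
\item At points of $\mathcal T$ in a plate where $\chi<1$, the parameter $s$ is within $h\ell/20+O(\ell^2)$ of $s_e$ or $s_i$. Hence $\vartheta=1$ and $\psi'=-A_-$, so that $-\partial_sv\ge\frac12|\nabla P|+\eta$. Thus $|\nabla v|$ is comparable to $|\nabla P|+\eta|\psi'|+|\eta'|\psi$.
\end{itemize}
Outside $\mathcal T$ we have $\nabla v=\nabla P$. This proves (i).

(ii) Consider the curves parallel to $\gamma$ on which $\varrho\in[1/4,1/2]$. Each joins the two boundary spheres. On such a curve $|\nabla v|\ge1/4$, except at the rounded corners between the plates, where $|\nabla v|\ge h|\eta'|$. By \eqref{round}, the integral of $|\nabla v|^{2-p}$ along the curve is at most $CL$. The Cauchy-Schwarz inequality gives $\eps^2\le CL\int|\nabla v|^{p-2}|\nabla w|^2ds$ on each curve. We integrate over the cross-section and use $\ell^{N-1}/L\ge c(\mu/\Gamma)^2$.

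(iii) Let $F(s)$ be continuous, equal to $0$ for $s\le s_e+\ell$, constant for $s\ge s_i-\ell$, and such that
$$F'(s)=\tfrac q{p-1}\big(|\psi_0'|^{q-p}\psi_0'\big)(s/\ell)$$
in between. By \eqref{bias}, $-C\ell\le F\le CL$ and $F(L)\ge cL$.

Define $\Theta_1$ as $0$ on the outer plate, $F(s)$ on $\mathcal T$, and $F(L)$ on the inner plate. These formulas are consistent on the $\ell/2$-neighborhood of $\Sigma$ and give a function with bounded gradient there. So $\Theta_1$ has Lipschitz constant at most $CL/\ell\le C\ell^{-N}$ on $\Sigma$. We extend it from $\Sigma$ to $\overline\A$ with the same Lipschitz constant and the same bounds.

Let $\Theta_2$ be the radial Lipschitz function that vanishes on $|x|=4$ and has gradient $B(4|x|^{m-1}x)$ on the plates and $0$ between them. Put $\Theta=\Theta_1+\Theta_2$.

Let $\Sigma_0$ consist of $\{\chi=1\}\setminus\mathcal T$, together with the points of the straight parts of $\mathcal T$ where $s_e+\ell<s<s_i-\ell$, $\varrho\le1-\delta$ and $\psi'=\psi_0'$. On the first set $\nabla\Theta=B(\nabla v)$. On the second, $\nabla\Theta=B(\psi_0'\nabla s)$ and $|\nabla v-\psi_0'\nabla s|\le3\delta$. Finally, $|\mathcal T|\le C$ and the curved parts have volume $O(\ell)$. Hence $|\Sigma\setminus\Sigma_0|\le C(\delta+\ell)$.
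\end{proof}

\subsection{Flux estimates}
\begin{proof}[Proof of Proposition \ref{ampli}]
Property (b) follows from Lemma \ref{geom}(i). Put $\eps=\mu^b$, with $b$ chosen below.

\emph{Step 1: the function $w$.} Let $R=1+\max|\nabla v|$. Both $v$ and $v+\eps$ solve
$$\Delta_pu+\mu\min(|\nabla u|,R)^q=Q_\mu v .$$
Proposition \ref{exist} gives a solution $u=v+w$ with $0\le w\le\eps$ and the boundary values in (c). By Proposition \ref{reg}, $\|w\|_{C^{1,\alpha}}\le C_\delta/\ell$. By interpolation, $\|\nabla w\|_\infty\le C_\delta\,\eps^{\alpha/(1+\alpha)}/\ell$. We define $b$ by $b\alpha/(1+\alpha)=2+2N/(p-2)$. Then
\begin{equation}\label{tiny}
\ell^{-N}\|\nabla w\|_\infty^{(p-2)/2}=o(1).
\end{equation}
In particular the truncation is inactive, and (a) and (c) hold.

\emph{Step 2: an almost conserved flux.} Put
$$Z=|\nabla u|^q-|\nabla v|^q,\qquad\E=\int_\A X\cdot\nabla w .$$
We have $\dv X=-\mu Z$. By \eqref{mono}, the inequality $q\ge p-1$ and Lemma \ref{geom}(ii),
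\begin{equation}\label{basic}
|Z|\le C|X|,\qquad|X|^2\le C\,X\cdot\nabla w,\qquad\sqrt\E\ge c\,\eps\mu/\Gamma .
\end{equation}
Consider
$$\mathcal R=\dv(e^{\mu\Theta}X)=\mu e^{\mu\Theta}(\nabla\Theta\cdot X-Z).$$
We estimate it on three sets.
\begin{itemize}
\item On $\Sigma_0$ we use the identity $Da(\xi)B(\xi)=q|\xi|^{q-2}\xi$. By Taylor's formula, $|Z-B(\nabla v)\cdot X|\le C|\nabla w|^2=o(1)|X|$. So $|\nabla\Theta\cdot X-Z|\le(C\delta+o(1))|X|$.
\item On $\Sigma\setminus\Sigma_0$ we have $|\nabla\Theta\cdot X-Z|\le C|X|$, and the integral of $|X|$ over this set is at most $C\sqrt{\delta\E}$.
\item Outside $\Sigma$ we have $X=a(\nabla w)$, so $|X|=|\nabla w|^{(p-2)/2}(X\cdot\nabla w)^{1/2}$. By \eqref{tiny}, $|\nabla\Theta\cdot X-Z|\le o(1)(X\cdot\nabla w)^{1/2}$.
\end{itemize}
Altogether, $\int_\A|\mathcal R|\le\mu e^{C\Gamma}(C\sqrt\delta+o(1))\sqrt\E$. In view of the last inequality in \eqref{basic}, we can choose $\delta=\delta(\Gamma)$ and then $\mu_0$ so that
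\begin{equation}\label{error}
\int_\A|\mathcal R|\le\frac{\E}{4\eps}.
\end{equation}

\emph{Step 3: total fluxes.} On $\partial\A$ the gradients of $u$ and $v$ are radial and $\partial_rw\le0$. So $X_{in}\ge0$ there. Let $J_e$ and $J_i$ be the integrals of $X_{in}$ over $|x|=4$ and $|x|=1$. The divergence theorem, applied to $(w-\eps)e^{\mu\Theta}X$, and \eqref{error} give
$$\eps J_e=\int_\A e^{\mu\Theta}X\cdot\nabla w+\int_\A(w-\eps)\mathcal R\ge\frac\E4 .$$
Applied to $e^{\mu\Theta}X$ and to $X$, the divergence theorem gives
$$e^{c\Gamma}J_i\le J_e+\int_\A|\mathcal R|\le2J_e,\qquad J_e-J_i=\mu\int_\A Z\le C\mu\sqrt\E .$$
For large $\Gamma$ it follows that $\E/(4\eps)\le J_e\le C\mu\sqrt\E$, and hence $\sqrt\E\le C\mu\eps$. Therefore
\begin{equation}\label{flux}
J_e\ge c\,\Gamma^{-2}\mu^2\eps,\qquad J_i\le Ce^{-c\Gamma}\mu^2\eps .
\end{equation}

\emph{Step 4: pointwise fluxes.} In the collars $\{3.5\le|x|\le4\}$ and $\{1\le|x|\le1.5\}$ we have $\nabla v=4|x|^{m-1}x$ and $|\nabla w|\le1$. So $u$ is a classical solution there, and
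$$\tr\big(Da(\nabla u)D^2w\big)+\tilde b\cdot\nabla w=0\qquad\text{with }|\tilde b|\le C .$$
This equation is uniformly elliptic. Its nonnegative solution $w$ vanishes on $|x|=4$. By Harnack's inequality \cite[Chapter 9]{GT}, the values of $w$ on the sphere $|x|=3.75$ are comparable to each other. Radial barriers then show that $\max|\partial_rw|\le C\min|\partial_rw|$ on $|x|=4$. The same argument applies to $\eps-w$ near $|x|=1$.

Since $X_{in}$ is comparable to $|\partial_rw|$ on $\partial\A$, we get $X_{in}\ge cJ_e$ on $|x|=4$ and $X_{in}\le CJ_i$ on $|x|=1$. By \eqref{flux}, property (d) holds once $\Gamma$ is so large that $\Gamma^{-2}e^{c\Gamma}\ge C\Lambda$.

For the last assertion, take $u=v-w$ between $v-\eps$ and $v$, and set $Z=|\nabla v|^q-|\nabla u|^q$. All the relations above remain valid.
\end{proof}

\section{Proof of the main results}
\subsection{Comparison and uniqueness}
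\begin{lem}\label{nomax}
Let $D$ be a smooth bounded domain or the torus, and let $H$ be as in Theorem \ref{comp}. Let $u,v\in C^1(\overline D)$ solve $-\Delta_pu=H(x,\nabla u)$ and $-\Delta_pv=H(x,\nabla v)$. Then $w=u-v$ attains its maximum on $\partial D$. On the torus, $w$ is constant.
\end{lem}

\begin{proof}
Suppose not, and let $k_1=\max w$. For $k_0<k_1$ close to $k_1$, we have $w<k_0$ on $\partial D$ and $\min w<k_0$. Put
$$E=\{k_0<w<k_1\},\qquad J=\int_E|H(x,\nabla u)-H(x,\nabla v)|\,dx .$$
Note that $|E|\to0$ as $k_0\to k_1$, and that $\nabla u=\nabla v$ on $\{w=k_1\}$.

For $k_0\le k<k'\le k_1$, we test the difference of the two equations with $\min((w-k)_+,k'-k)$. By \eqref{mono},
\begin{equation}\label{energy}
\int_{\{k<w<k'\}}(|\nabla u|+|\nabla v|)^{p-2}|\nabla w|^2\le CJ\,(k'-k).
\end{equation}
Since $q_\kappa\ge p-1$, both $u$ and $v$ satisfy \eqref{divV}, with $f$ an extension of $H(\cdot,0)$. We apply Proposition \ref{weighted} to each of them. With \eqref{hypH}, this gives
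$$J\le C\int_E\big(|\nabla u|^{q_\kappa-1}+|\nabla v|^{q_\kappa-1}\big)|\nabla w|\le C\,\omega(|E|)\,J ,$$
where $C$ and $\omega$ do not depend on $k_0$. Hence $J=0$ for $k_0$ close to $k_1$. By \eqref{energy}, $\nabla w=0$ in $E$. So $(w-k_0)_+$ is constant in $D$, which contradicts $\min w<k_0<k_1$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{comp}}
Let $\eps>0$. Choose a smooth open set $D\Subset\Omega$ with $u<v+\eps$ on $\overline\Omega\setminus D$, and a smooth $g$ with $u\le g\le v+\eps$ on $\partial D$. We work on each component of $D$.

Let $\pi$ be the projection onto a ball centered at $0$ that contains the values of $\nabla u$ and $\nabla v$ on $D$. Replacing $H$ by $H(x,\pi\xi)$, we may assume that $H$ is bounded. Condition \eqref{hypH} is preserved. For a large constant $k$, Proposition \ref{exist} gives solutions $u_1,u_2\in C^1(\overline D)$, both equal to $g$ on $\partial D$, with
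$$u\le u_1\le v+k,\qquad u-k\le u_2\le v+\eps .$$
By Lemma \ref{nomax}, $u_1\le u_2$. Hence $u\le v+\eps$ in $\Omega$, and we let $\eps\to0$.\hfill$\square$

\subsubsection*{Proof of Theorem \ref{main}(i)}
For $q\ge q_\kappa$ we apply Theorem \ref{comp}. For $q=p$ we recall the argument of \cite{DSa}. Let $u,v$ be two steady states and let $k>0$. Put $U=e^{pu/(p-1)}$ and $W=e^{p(v+k)/(p-1)}$. Testing the difference of the equations with $(U-W)_+$, which has compact support, we find
$$\int_{\{u>v+k\}}\big[U\,\mathcal D(\nabla u,\nabla v)+W\,\mathcal D(\nabla v,\nabla u)\big]\,dx=0,$$
where $\mathcal D(\xi,\xi')=|\xi|^p-|\xi'|^p-p\,a(\xi')\cdot(\xi-\xi')$. This quantity is positive for $\xi\ne\xi'$. So $(u-v-k)_+$ is constant, hence zero. Letting $k\to0$ and exchanging $u$ and $v$, we get $u=v$.\hfill$\square$

\subsection{Nonuniqueness}
\subsubsection*{Proof of Theorem \ref{main}(ii)}
We may assume $0\in\Omega$. Let $\theta=q-p+1\ge0$. The assumption $q<q_\kappa$ means that $(1+\kappa)\theta<(N-1)(p-1)$. So we can fix $m\ge1$ with
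$$\tau:=m(p-1)-(1+\kappa)\Big(1+\frac{1+m\theta}{N-1}\Big)>0 .$$
Put
$$r_j=4^{-j},\qquad\mu_j=r_j^{1+m\theta},\qquad\Lambda=4^{m(p-1)+(2+b)(1+m\theta)}.$$
For $j\ge j_0$, with $j_0$ large, let $v_j,w_j$ be given by Proposition \ref{ampli} with $\mu=\mu_j$. The annuli $r_j\A$ are adjacent and accumulate at the origin. For any function $\tilde v$,
\begin{equation}\label{scale}
Q_1\big[r_j^{m+1}\tilde v(\cdot/r_j)\big]=r_j^{m(p-1)-1}\,(Q_{\mu_j}\tilde v)(\cdot/r_j).
\end{equation}

\emph{Step 1: the source and a first steady state.} On $r_j\A$ let $v=c_j+r_j^{m+1}v_j(x/r_j)$, with constants $c_j$ that make $v$ continuous. Near each interface $\nabla v=4|x|^{m-1}x$, so $v$ is smooth there.

For $|x|\ge4r_{j_0}$, extend $v$ radially by $\nabla v=4\chi_1(|x|/r_{j_0})|x|^{m-1}x$. Here $\chi_1$ is tame, equal to $1$ on $[0,5]$ and to $0$ on $[6,\infty)$. We normalize $v$ so that it vanishes for $|x|\ge6r_{j_0}$. Since $|\nabla v|\le C|x|^m$, we have $v\in C^1_c(\Omega)$.

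Define $f=-Q_1v$ for $x\ne0$ and $f(0)=0$. Let $d_j=r_j\mu_j^{1/(N-1)}$. By \eqref{scale} and property (b),
$$|D^kf|\le C_k\,r_j^{m(p-1)}d_j^{-1-k}=C_k\,r_j^\tau\,d_j^{\kappa-k}\qquad\text{on }r_j\overline\A .$$
The same bound, with $j=j_0$, holds for $|x|\ge4r_{j_0}$. By a dyadic partition of unity and interpolation, $f$ is a sum of smooth functions with $C^{0,\kappa}$ norms $O(r_j^\tau)$, $j\ge j_0$. Hence $f\in C^{0,\kappa}$, with norm $O(r_{j_0}^\tau)$. Since $N\ge2$, a bounded field carries no flux through the origin. So $v$ is a steady state with $g=0$.

\emph{Step 2: a subsolution above $v$.} Let $w=0$ for $|x|\ge4r_{j_0}$, and
$$w(x)=\sum_{i=j_0}^{j-1}r_i^{m+1}\mu_i^b+r_j^{m+1}w_j(x/r_j)\qquad\text{on }r_j\overline\A .$$
Then $w$ extends to a Lipschitz function on $\overline\Omega$, and
$$0\le w\le w(0)=k_*:=\sum_{i\ge j_0}r_i^{m+1}\mu_i^b .$$
By (c) and \eqref{scale}, $v+w$ solves \eqref{stat} in each annulus and for $|x|>4r_{j_0}$.

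Let $X=a(\nabla v+\nabla w)-a(\nabla v)$. On the sphere $|x|=r_j$, property (d) and the choice of $\Lambda$ give
$$X_{in}\big|_{\text{outer side}}\le\sigma\,r_j^{m(p-1)}\mu_j^{2+b}=\Lambda\sigma\,r_{j+1}^{m(p-1)}\mu_{j+1}^{2+b}\le X_{in}\big|_{\text{inner side}}.$$
On $|x|=4r_{j_0}$, the outer trace is $0$ and the inner trace is positive. So the singular part of $\dv X$ on every interface is nonnegative. Again the origin does not contribute. Therefore $v+w$ is a weak subsolution of \eqref{stat} in $\Omega$.

\emph{Step 3: the other steady states.} For large $j_0$, the gradients of $v$ and $v+w$ are at most $1$. Let $k\in[0,k_*]$. We apply Proposition \ref{exist} with $H=\min(|\xi|,1)^q+f$, $g=0$ and
$$\underline u=v+w-k_*+k,\qquad\overline u=v+k .$$
It gives a solution $W_k\in C^1(\overline\Omega)$ that vanishes on $\partial\Omega$. Since $\underline u(0)=\overline u(0)$, we have $W_k(0)=v(0)+k$.

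Finally, $|\Delta_pW_k|\le|\nabla W_k|^{p-1}+\|f\|_\infty$, and both $\|f\|_\infty$ and $\|W_k\|_\infty$ tend to $0$ as $j_0\to\infty$, uniformly in $k$. By Proposition \ref{reg}, $|\nabla W_k|\le1$ for large $j_0$. So every $W_k$ is a steady state of \eqref{par}.\hfill$\square$

\subsection{The periodic problem}
\subsubsection*{Proof of Corollary \ref{torus}}
Lipschitz solutions are of class $C^1$ by Proposition \ref{reg}. If $q\ge q_\kappa$, we apply Lemma \ref{nomax}. If $q=p$, the proof of Theorem \ref{main}(i) shows that $(u-v-k)_+$ is constant for every $k\in\R$, so $u-v$ is constant.

Otherwise, place two copies of the pair $(v,f)$ constructed above in disjoint small balls centered at $x_1,x_2\in\mathbb T^N$. We denote the sums again by $v$ and $f$. Let $w^+$ be the function of Step 2, centered at $x_1$. Let $w^-$ be built in the same way at $x_2$, from the last assertion of Proposition \ref{ampli}.

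Then $v+w^+$ is a subsolution and $v+k_*-w^-$ is a supersolution. They are ordered, and they coincide at $x_1$ and at $x_2$. As in Step 3, there is a $C^1$ solution $u$ of \eqref{stat} between them. The difference $u-v$ equals $k_*>0$ at $x_1$ and $0$ at $x_2$, so it is not constant.\hfill$\square$

\section*{Appendix}
\subsection*{Proof of Proposition \ref{exist}}
The truncation $Tz=\max(\underline u,\min(z,\overline u))$ is continuous on $W^{1,p}(D)$. For $z\in W^{1,p}(D)$, let $Sz$ be the solution of
$$-\Delta_pu+u=Tz+H(x,\nabla Tz)\quad\text{in }D,\qquad u=g\quad\text{on }\partial D.$$
The right-hand side is bounded in $L^\infty$ uniformly in $z$, and it depends continuously on $z$ in $L^2$. By \eqref{mono}, $S$ is continuous on $W^{1,p}(D)$. By the maximum principle and Proposition \ref{reg}, its range is bounded in $C^{1,\alpha}(\overline D)$. Schauder's theorem gives a fixed point $u$.

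On $\{u>\overline u\}$ we have $Tu=\overline u$. Testing the equation for $u$ and the inequality for $\overline u$ with $(u-\overline u)_+$, we obtain
$$\int_{\{u>\overline u\}}\Big[\big(a(\nabla u)-a(\nabla\overline u)\big)\cdot\nabla(u-\overline u)+(u-\overline u)^2\Big]dx\le0 .$$
Hence $u\le\overline u$, and similarly $u\ge\underline u$. So $Tu=u$, and $u$ is the required solution.\hfill$\square$

\end{document}
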